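\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Delays, graph spectra, and the exact limit of synchronized chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how chaotic the synchronized state of a network of delay-coupled maps can be. For any family of graphs, any delay $\tau\ge1$, and any coupling strength strictly between zero and one, the supremum of the Lyapunov exponents compatible with size-uniform stability is $G/(\tau+1)$, where $G$ is a value of the Green function of the graph spectrum. The upper bound holds for every differentiable map and every orbit. It is approached by smooth maps whose networks synchronize exponentially from an open set of initial conditions. A delay can therefore raise the admissible exponent from the order of the spectral gap to the order of its square root, whereas long delays lower it. On Ramanujan graphs of degree $d$, bipartite or not, the limit is $\log(d-1)/[2(\tau+1)]$, and no infinite family with degrees at most $d$ does better.
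\end{abstract}

\maketitle

A network of chaotic units can move in unison only if the coupling removes differences faster than the dynamics creates them \cite{Pikovsky}. For instantaneous coupling this balance is well understood, and the admissible Lyapunov exponent is fixed by the extreme eigenvalues of the graph Laplacian \cite{Pecora,JostJoy,Barahona}. Atay, Jost, and Wende \cite{AJW} extended the spectral approach to maps with a transmission delay. They argued heuristically that the delay should not hinder synchronization, and found in simulations of logistic maps that it can help. Later analytical work has dealt with fixed points \cite{AtayKarabacak}, maps of constant slope \cite{Kinzel,Englert}, and the limit of long delay \cite{Flunkert,Heiligenthal}. It led to a gap criterion, which bounds the exponent of the synchronized state in terms of the second largest eigenvalue modulus of the coupling matrix \cite{Englert}. For general chaotic orbits at finite delay, it has remained unclear how much a delay can achieve. In this Letter we answer this question exactly. The answer is an extremal constant familiar from the polynomial acceleration of matrix iterations \cite{Golub,Driscoll} and of consensus algorithms \cite{Kokiopoulou,Montijano,Yi}, where gains or filters are prescribed from outside. The new point is that an autonomous network with one scalar map, one coupling constant, and one delay can generate the optimal filter by itself.

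Let $\Gamma$ be a finite connected graph with $N\ge2$ nodes of degrees $d_i$, and put $(Pv)_i=d_i^{-1}\sum_{j\sim i}v_j$. The model of Ref.~\cite{AJW} is
\begin{equation}\label{model}
x(t+1)=(1-\varepsilon)f(x(t))+\varepsilon Pf(x(t-\tau)),
\end{equation}
where $x(t)\in[0,1]^N$ and the differentiable map $f:[0,1]\to[0,1]$ acts on each coordinate. We write $\delta=1-\varepsilon$ and $m=\tau+1$. The matrix $P$ is self-adjoint for the norm $\|v\|^2=\sum_i\nu_iv_i^2$, where $\nu_i=d_i/\sum_jd_j$. Its eigenvalues are $z_k=1-\lambda_k$, with $\lambda_k$ the Laplacian eigenvalues. The value $z_0=1$ belongs to the constant vector $\mathbf 1$, and the nontrivial ones lie in $[-1,1)$. We measure the distance from synchrony by $\sigma(v)=\min_c\|v-c\mathbf 1\|$. For a polynomial $U$ and a Lipschitz function $\phi$,
\begin{equation}\label{spread}
\begin{split}
\sigma(U(P)v)&\le\max_{k>0}|U(z_k)|\,\sigma(v),\\
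\sigma(\phi(v))&\le\mathrm{Lip}(\phi)\,\sigma(v).
\end{split}
\end{equation}
The first inequality is the spectral theorem. The second follows on comparing $\phi(v)$ with $\phi(c)\mathbf 1$.

Along a synchronized solution $x(t)=\xi(t)\mathbf 1$, the amplitude of a perturbation with eigenvalue $z$ obeys
\begin{equation}\label{var}
\alpha(t+1)=\delta f'(\xi(t))\alpha(t)+\varepsilon zf'(\xi(t-\tau))\alpha(t-\tau).
\end{equation}
Let $M_T(z)$ be the matrix that takes $(\alpha(-\tau),\dots,\alpha(0))$ to $(\alpha(T-\tau),\dots,\alpha(T))$, and let $|M_T(z)|$ be the largest modulus of its entries. Consider a family of graphs, and let $K$ be the closure of the set of all their nontrivial eigenvalues. We define
\begin{equation}\label{rates}
\begin{split}
\chi&=\limsup_{T\to\infty}\frac1T\log|M_T(1)|,\\
\kappa&=-\limsup_{T\to\infty}\frac1T\log\max_{z\in K}|M_T(z)|.
\end{split}
\end{equation}
Thus $\chi$ is the largest Lyapunov exponent of the synchronized dynamics, and $\kappa$ is the decay rate of transverse perturbations, taken uniformly over the family. We call the solution uniformly stable if $\kappa>0$. The \emph{ceiling} of the family is the supremum of $\max(\chi,0)$ over all uniformly stable solutions, all maps, and all coupling strengths.

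The topology will enter through a single number. Write $\|Q\|_K=\max_K|Q|$, and let $E_n$ be the infimum of $\|Q\|_K$ over real polynomials of degree at most $n$ with $Q(1)=1$. Since $E_{n+n'}\le E_nE_{n'}$, we may define
\begin{equation}\label{G}
G=\lim_{n\to\infty}\frac1n\log\frac1{E_n}=\sup_n\frac1n\log\frac1{E_n}\in[0,\infty].
\end{equation}
If $1\in K$, then $G=0$. Otherwise $G$ is the value at $z=1$ of the Green function of $\mathbb C\setminus K$ with pole at infinity, understood to be infinite if $K$ has zero capacity \cite{Ransford,Driscoll}.

\medskip
\emph{Theorem.} Let $\tau\ge1$ and $0<\varepsilon<1$.

(i) If $G<\infty$, every synchronized solution of (\ref{model}), for every differentiable $f$, satisfies
\begin{equation}\label{main}
\chi\le\frac{G}{\tau+1}-\kappa .
\end{equation}

(ii) Let $\chi_0,\kappa_0>0$ and $\chi_0+\kappa_0<G/(\tau+1)$. There exist a $C^\infty$ map $f:[0,1]\to[0,1]$, intervals $I_{-\tau},\dots,I_0$ of positive length, and a constant $C$ with the following properties. On every graph of the family, every solution with $x(t)\in I_t^N$ for $-\tau\le t\le0$ satisfies
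\begin{equation}\label{sync}
\sigma(x(t))\le Ce^{-\kappa_0t}\sigma(x(0)),\qquad t\ge0.
\end{equation}
All synchronized solutions starting in these intervals have $\kappa\ge\kappa_0$, and Lebesgue-almost all have $\chi\ge\chi_0$.

In particular, the ceiling equals $G/(\tau+1)$.
\medskip

Part (i) holds for all $\tau\ge0$ and $\varepsilon\in[0,1]$, and its proof is short. Each factor of $z$ in (\ref{var}) costs $m$ time steps. By induction, the entries of $M_T(z)$ are therefore real polynomials of degree at most $n=\lceil T/m\rceil$. By (\ref{G}), each of them obeys the Bernstein--Walsh inequality $|Q(1)|\le e^{nG}\|Q\|_K$. Taking logarithms, dividing by $T$, and letting $T\to\infty$ gives (\ref{main}).

It is enough here that the growth rate of $|M_T(z)|$ be at most $-\kappa$ for each $z\in K$ separately. This is immediate if $1\in K$. Otherwise fix $\eta>0$, and let $K_j$ be the set of $z\in K$ with $|M_T(z)|\le je^{(\eta-\kappa)T}$ for all $T$. These compact sets increase to $K$, so their Green functions at $1$ decrease to $G$ \cite{Klimek}. Now apply the preceding argument on $K_j$, and let $j\to\infty$ and $\eta\to0$.

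Part (ii) rests on an exact reduction of the delayed network to an undelayed one, whose coupling matrix is an almost arbitrary polynomial in $P$.

\medskip
\emph{Lemma.} Let $\tau\ge1$ and $0<\varepsilon<1$. Let $n\ge2$ be even, put $p=(n+1)m$, and let $Q_0$ be a real polynomial of degree at most $n$ with $Q_0(1)=1$. There are real polynomials $Q$ of degree at most $n+1$, with $Q(1)=1$ and arbitrarily close to $zQ_0(z)$, for which the following holds. For every smooth $\phi:\mathbb R\to[-1,1]$ there are a smooth $f:[0,1]\to[0,1]$, numbers $R,\gamma>0$, and a $p$-periodic sequence $c_t$, all independent of the graph, with this property. Write $x_i(t)=c_t+\gamma u_i(t)$. If $|u_i(t)|\le R$ for all $i$ and $-\tau\le t\le0$, then this bound holds for all later times, and
\begin{equation}\label{return}
u((j+1)p)=Q(P)\,\phi(u(jp)),\qquad j\ge0.
\end{equation}
\medskip

We first construct the polynomial. Put $L=nm$. Given real weights $w_\tau,\dots,w_{L-1}$, define $q_0=\dots=q_\tau=1$ and
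\begin{equation}\label{q}
q_{t+1}(z)=q_t(z)+w_t\,z\,q_{t-\tau}(z),\qquad\tau\le t<L.
\end{equation}
Then $q_L$ has degree at most $n$. Divide the time axis into blocks of length $2m$. In the block starting at $t_0$, let the weights at times $t_0+m-1$, $t_0+m$, and $t_0+2m-1$ be $w$, $w'$, and $w''$, and let the others vanish. These three times are distinct because $m\ge2$. We have $q_t=q_{t_0}$ up to $t=t_0+m-1$, and then successively
\begin{align*}
q_{t_0+m}&=(1+wz)\,q_{t_0},\\
q_{t_0+m+1}&=\dots=q_{t_0+2m-1}=[1+(w+w')z]\,q_{t_0},\\
q_{t_0+2m}&=[1+(w+w'+w'')z+ww''z^2]\,q_{t_0}.
\end{align*}
The last bracket can be any real polynomial $1+bz+b'z^2$. Every real polynomial of degree at most $n$ with constant term one is a product of $n/2$ such factors. After a small change of $Q_0$ we may assume $Q_0(0)\ne0$, and so we can arrange $q_L=Q_0/Q_0(0)$. Now perturb the weights slightly so that none vanishes. Since $q_L$ depends continuously on them, $q_L(1)\ne0$, and
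\begin{equation}\label{Q}
Q(z)=z\,q_L(z)/q_L(1)
\end{equation}
is as close to $zQ_0(z)$ as we please.

Next we convert the weights into slopes. Define nonzero numbers $A_t$ and $a_t$ by
\begin{equation}\label{slopes}
\begin{aligned}
A_t&=1&&(0\le t<\tau),\\
A_t&=\varepsilon A_{t-\tau}/(\delta w_t)&&(\tau\le t<L),\\
A_L&=1/(\varepsilon q_L(1)),\\
a_t&=A_t/(\delta A_{t-1})&&(1\le t\le L).
\end{aligned}
\end{equation}
Let $\psi_t$ be the $p$-periodic sequence of functions with $\psi_0=\phi$, $\psi_t(u)=a_tu$ for $1\le t\le L$, and $\psi_t=0$ in the remaining $\tau$ phases $L<t<p$. Consider
\begin{equation}\label{u}
u(t+1)=\delta\psi_t(u(t))+\varepsilon P\psi_{t-\tau}(u(t-\tau)).
\end{equation}
With $v=\phi(u(0))$, we claim that
\begin{equation}\label{claim}
\psi_t(u(t))=A_tq_t(P)v,\qquad0\le t\le L.
\end{equation}
This is true for $t=0$. Suppose it holds up to some $t<L$. If $t<\tau$, the delayed term in (\ref{u}) vanishes and $q_{t+1}=q_t$. If $t\ge\tau$, that term equals $\delta A_tw_tPq_{t-\tau}(P)v$ by (\ref{slopes}). In both cases $u(t+1)=\delta A_tq_{t+1}(P)v$, and multiplication by $a_{t+1}$ completes the induction. Since $\psi_{p-1}=0$ and $p-1-\tau=L$, we obtain
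\[
u(p)=\varepsilon A_LPq_L(P)v=Q(P)v.
\]
Moreover, (\ref{u}) and (\ref{claim}) show that
\begin{equation}\label{U}
u(t)=U_t(P)\,\phi(u(0)),\qquad1\le t\le p,
\end{equation}
with polynomials $U_t$ that depend neither on the graph nor on $\phi$. Choose $R>1$ larger than the sum of the absolute values of the coefficients of each $U_t$. As $P$ is stochastic and $|\phi|\le1$, we get $|u_i(t)|<R$ for $1\le t\le p$. The calculation then repeats in every period.

It remains to combine the $\psi_t$ into one map. Take a $p$-periodic sequence $y_t\in(0,1)$ and put $c_{t+1}=\delta y_t+\varepsilon y_{t-\tau}$. Because $0<2\tau<p$, the pairs $\{t,t-\tau\}$ are distinct two-element sets modulo $p$. The $2p$ quantities $c_t,y_t$ are therefore distinct linear forms in $y_0,\dots,y_{p-1}$, and take distinct values for a generic choice. On the bands $I_t=[c_t-\gamma R,c_t+\gamma R]$ set
\begin{equation}\label{f}
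f(c_t+\gamma u)=y_t+\gamma\psi_t(u).
\end{equation}
For small $\gamma$, the $p$ bands and their images are mutually disjoint subsets of $(0,1)$. A partition of unity extends $f$ to a smooth self-map of $[0,1]$. Substituting (\ref{f}) into (\ref{model}) gives exactly (\ref{u}) as long as $|u_i(t)|\le R$, which we have just verified. This proves the Lemma.

To prove (ii), fix $G'$ with $m(\chi_0+\kappa_0)<G'<G$. For large even $n$ there is an admissible $Q_0$ with $\|Q_0\|_K<e^{-nG'}$. Since $|z|\le1$ on $K$, the Lemma provides $Q$ with the same bound. We take
\begin{equation}\label{phi}
\phi(u)=\sin(\ell\pi u),\qquad\ell=\lceil200\,e^{p\chi_0}\rceil .
\end{equation}
As $p=(n+1)m$, for large $n$ we have
\begin{equation}\label{theta}
\theta:=\ell\pi\|Q\|_K<201\pi\,e^{p\chi_0-nG'}<e^{-p\kappa_0}.
\end{equation}
By (\ref{spread}) and (\ref{return}), $\sigma(u(jp))\le\theta^j\sigma(u(0))$. Within one period, (\ref{U}) shows that $\sigma$ grows by a factor of at most $R\ell\pi$. This gives (\ref{sync}).

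A synchronized solution has $u(jp)=\phi^j(u_0)\mathbf 1$, where $\phi^j$ is the $j$th iterate and $u(0)=u_0\mathbf 1$. The calculation leading to (\ref{U}), applied to (\ref{var}) with $z$ in place of $P$, gives
\[
\alpha(jp+t)=U_t(z)\,Q(z)^j\,(\phi^{j+1})'(u_0)\,\alpha(0)
\]
for $1\le t\le p$. Hence $\kappa\ge\kappa_0$. Since $U_p(1)=Q(1)=1$, the bound on $\chi$ follows once we show that, for almost every $u_0$,
\begin{equation}\label{chaos}
\liminf_{j\to\infty}\frac1j\log|(\phi^j)'(u_0)|\ge\log\frac{\ell}{200}.
\end{equation}

One iteration maps $\mathbb R$ into $[-1,1]$, and preimages of null sets are null, so we may take $u_0\in[-1,1]$. On this interval consider the integrable function $h(y)=[\,|y|(1-y^2)]^{-3/4}\ge1$ and the positive operator
\[
(\mathcal Lh)(y)=\sum_{\phi(u)=y}h(u)\,|\phi'(u)|^{-3/2}.
\]
For $0<|y|<1$, the preimages have the form $u=(i+(-1)^i\vartheta)/\ell$, with integers $|i|\le\ell$ and $\vartheta=\pi^{-1}\arcsin y$. Thus $|y|/\pi\le|\vartheta|<1/2$, and $|\phi'(u)|=\ell\pi\sqrt{1-y^2}$. If $D$ is the distance of $u$ from $\{-1,0,1\}$, then $h(u)\le(2/D)^{3/4}$. For $i=0,\pm\ell$ we have $D\ge|y|/(\pi\ell)$. If $i$ is at distance $s\ge1$ from these three integers, then $D\ge s/(2\ell)$, and each $s$ occurs at most four times. Therefore
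\[
\sum_{\phi(u)=y}h(u)\le3\Big(\frac{2\pi\ell}{|y|}\Big)^{3/4}+4\sum_{s=1}^{\ell}\Big(\frac{4\ell}{s}\Big)^{3/4}\le\frac{58\,\ell}{|y|^{3/4}},
\]
and so $\mathcal Lh\le11\,\ell^{-1/2}h$. A change of variables now gives
\[
\int|(\phi^j)'|^{-1/2}\le\int\mathcal L^jh\le(11\,\ell^{-1/2})^j\int h .
\]
By Markov's inequality, the set where $|(\phi^j)'|\le(\ell/200)^j$ has measure at most $(11/\sqrt{200})^j\int h$. These bounds are summable, and the Borel--Cantelli lemma yields (\ref{chaos}). The proof of the Theorem is complete.

We can now say how much a delay helps. Let $\lambda_-<\lambda_+$ be the infimum and supremum of the nontrivial Laplacian eigenvalues in the family, and put $\beta=(\lambda_++\lambda_-)/(\lambda_+-\lambda_-)$. For $\tau=0$, the exponent $\chi$ is the Lyapunov exponent $\mu$ of $f$, and (\ref{var}) gives the familiar relation
\begin{equation}\label{nodelay}
\kappa=-\mu-\log\max_{z\in K}|1-\varepsilon+\varepsilon z|.
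\end{equation}
The undelayed ceiling is thus at most $\log\beta$, with equality if $\lambda_++\lambda_-\ge2$. On the other hand, the Chebyshev polynomials are extremal on an interval, where $1/E_n=\cosh(n\arcosh\beta)$. Hence
\begin{equation}\label{cheb}
G\ge\arcosh\beta,
\end{equation}
with equality when $K$ is an interval. For such $K$, with $\lambda_++\lambda_-\ge2$, the delay raises the ceiling precisely when
\begin{equation}\label{helps}
(\tau+1)\log\beta<\arcosh\beta .
\end{equation}
For a small gap, the undelayed ceiling is about $2\lambda_-/\lambda_+$ and the delayed one about $2\sqrt{\lambda_-/\lambda_+}/(\tau+1)$. The gain can therefore be arbitrarily large. Conversely, whenever $0<G<\infty$, the undelayed ceiling is positive (take $\varepsilon=1/2$), and every sufficiently long delay lowers it. Measured by the exponent of the synchronized state, a delay is not always harmless.

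Adding finitely many points other than $1$ to $K$ leaves $G$ unchanged, because one fixed polynomial factor annihilates them. Isolated outlying eigenvalues, which can decide the undelayed problem, thus have no effect on the delayed ceiling. In particular, a single finite graph has $G=\infty$. A simple instance is the above construction with $L=m$ and the single weight $w_\tau=1$. It gives $Q(z)=z(1+z)/2$, and for $\varepsilon=1/2$ all slopes $a_t$ equal $2$. Two coupled units, or any complete bipartite graph, then synchronize exactly after $2m$ steps, whatever the function $\phi$.

The gap criterion states that $m\chi<\log(1/r)$, where $r=\max_K|z|$, and so excludes bipartite graphs. It was derived for Bernoulli maps as $\tau\to\infty$ and expected to hold for general chaotic networks \cite{Englert,Flunkert}. By (\ref{cheb}), $G\ge\arcosh(1/r)>\log(1/r)$ when $r<1$, so the criterion can be exceeded at every delay $\tau\ge1$. Our maps depend on $\tau$, and this does not contradict a long-delay limit taken with $f$ fixed. The criterion does reappear as a special case. Our statements about $\chi$ and $\kappa$ also apply to complex spectra in the unit disc, as arise for directed graphs, and $K=\{|z|\le r\}$ gives $G=\log(1/r)$.

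As an application, we consider graphs with degrees at most $d\ge3$. If $N\ge6d(d-1)^n$, every real polynomial $Q$ of degree at most $n$ satisfies
\begin{equation}\label{AB}
\max_{k>0}|Q(z_k)|\ge\frac{|Q(1)|}{\sqrt{6(d-1)^n}} .
\end{equation}
The argument is of Alon--Boppana type \cite{Nilli}. Let $o$ be a node of largest degree and $B$ the ball of radius $n$ around it. Then $|B|\le3(d-1)^n$ and $\nu(B)\le\nu_o|B|\le1/2$. Let $v$ be $Q(P)$ applied to the indicator of $o$. This vector is supported in $B$ and has mean $\sum_i\nu_iv_i=Q(1)\nu_o$. The Cauchy--Schwarz inequality gives
\[
\sigma(v)^2\ge Q(1)^2\nu_o^2\Big(\frac1{\nu(B)}-1\Big)\ge\frac{Q(1)^2\nu_o}{2|B|},
\]
while $\sigma(v)^2\le\nu_o\max_{k>0}|Q(z_k)|^2$ by (\ref{spread}). This proves (\ref{AB}).

Every infinite family with degrees at most $d$ therefore has $G\le\frac12\log(d-1)$. For $d$-regular Ramanujan graphs, $K\subset[-r_d,r_d]\cup\{-1\}$ with $r_d=2\sqrt{d-1}/d$. Infinite families of such graphs exist for every $d\ge3$, both bipartite and not \cite{Ramanujan}. Since $\arcosh(1/r_d)=\frac12\log(d-1)$, their ceiling is exactly
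\begin{equation}\label{ram}
\frac{\log(d-1)}{2(\tau+1)},\qquad\tau\ge1 .
\end{equation}
By (\ref{cheb}), the same upper bound on $G$ forces $\beta\le1/r_d$. The best undelayed ceiling is thus $\log(1/r_d)$, attained by the nonbipartite Ramanujan graphs at $\varepsilon=1$. A unit delay improves on it exactly when $16(d-1)^3>d^4$, that is, for $3\le d\le12$. For cubic graphs the ceiling rises from about $0.059$ to about $0.173$.

Inequality (\ref{AB}) also shows what happens above the value (\ref{ram}). Suppose the limit defining $\chi$ exists, and apply (\ref{AB}) to the entries of $M_{nm}$ with the largest allowed $n$. Some transverse mode is then amplified by a factor of at least
\[
N^{\,m\chi/\log(d-1)-1/2-o(1)} .
\]
An individual network may remain asymptotically stable, but its sensitivity to perturbations grows as a power of its size.

The flat pieces of $f$ simplify the proof, but synchronization does not depend on them. Add to each $\psi_t$ a function $e_t$ whose supremum norm and Lipschitz constant on $[-R,R]$ are at most $\eta\le1$. Then (\ref{U}) acquires the extra term $\sum_{s=-\tau}^{t-1}W_{ts}(P)e_s(u(s))$, with fixed polynomials $W_{ts}$, so the bands remain invariant for small $\eta$. Put $X=\sigma(u(0))$ and $Y=\max_{-\tau\le s<0}\sigma(u(s))$, and let primes denote these values one period later. Induction on $t$ and (\ref{spread}) give
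\begin{equation}\label{robust}
X'\le\theta X+C\eta(X+Y),\qquad Y'\le C(X+\eta Y),
\end{equation}
with $C$ independent of $\eta$ and of the graph. Thus $X+\sqrt\eta\,Y$ contracts by the factor $\theta+O(\sqrt\eta)$. Exponential synchronization at rate $\kappa_0$ therefore persists for all maps $C^1$-close to $f$. We do not claim that (\ref{chaos}) persists, since periodic windows may open.

If piecewise linear maps are admitted, this estimate lets us compare the same unit with and without delay. Take for $\phi$ a triangular wave with slopes $\pm\ell$, and put $e_t(u)=\eta u/R$ in the flat phases. Outside the bands, let $f$ be a continuous zigzag with slopes of modulus at least $S$. The delayed network still synchronizes, by (\ref{robust}). For (\ref{var}) at $z=1$, put $X=|\alpha(0)|$ and $Y=\max_{-\tau\le s<0}|\alpha(s)|$. The same expansion gives
\[
X'\ge\ell X-C\eta(X+Y),\qquad Y'\le C(X+\eta Y).
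\]
For small $\eta$ the cone $\sqrt\eta\,Y\le X$ is invariant, and in it $X$ grows by a factor of at least $\ell-O(\sqrt\eta)$ per period. Hence $\chi>\chi_0$ for every synchronized solution in the bands that avoids the corners of $f$. Almost all do, because no slope vanishes.

An orbit of the isolated map, however, never visits the bands twice in succession. Its exponent $\mu$ therefore tends to infinity with $S$, uniformly over the orbits that avoid the corners. A graph that is not complete has two different nontrivial eigenvalues, so $\max_{k>0}|1-\varepsilon\lambda_k|$ has a positive lower bound independent of $\varepsilon$. By (\ref{nodelay}), for large $S$ all these orbits are transversally unstable in the undelayed network on that graph, at every coupling strength. This is a rigorous form of the delay-induced synchronization observed in Ref.~\cite{AJW}. It also shows that, once there is a delay, a large Lyapunov exponent of the isolated unit is no obstacle by itself.

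The maps that approach the ceiling are tailored to $\tau$, $\varepsilon$, and $K$, their bands can be narrow, and we prove attraction only from within the bands. The bound (\ref{main}) applies to the logistic map as to any other, but how closely that map approaches it remains open. The mechanism behind the gain is nevertheless simple. Without delay, the slope of $f$ multiplies all network modes equally and cannot distinguish between them. With delay, the fresh and the delayed signals carry slopes from different times, so the orbit itself varies their relative weight and acts as a spectral filter. It would be interesting to know whether neural or laser networks, where delays and state-dependent gains occur together, make use of this freedom.

\end{document}
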